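# Estimating the effect of joint interventions in the presence of many hidden confounders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the estimation of joint causal effects from one observational sample of an unknown linear structural equation model in which every edge may be strongly confounded. These effects are not identifiable in general. We show that they become estimable in high dimensions if the system is also exposed to many weak hidden confounders with independent loadings. A product of two clipped sample covariance matrices then estimates the covariance matrix of a model with the same edge weights and uncorrelated errors. For an acyclic model with equal loading variances and edges that are not too weak, we estimate the effects of all joint interventions simultaneously, in polynomial time and without faithfulness. With $p$ observed variables, $q$ weak confounders and sample size of order $n$, the error is $(1+q/n)/\sqrt{\min(p,q)}$ up to a logarithmic factor, and we prove a matching lower bound. For heterogeneous loadings, we obtain uniformly consistent estimators that allow feedback and arbitrarily weak edges.

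## 1. Introduction

Methods that predict interventions from observational data usually rule out hidden confounders. IDA [13] and its extension to multiple simultaneous interventions, joint-IDA [15], assume a linear structural equation model (SEM) with independent errors and a faithful directed acyclic graph (DAG). They return one possible effect for each DAG in a Markov equivalence class. Nandy, Maathuis and Richardson [15] proposed relaxing the independence of the errors as a direction for future work.

The obstacle is easy to state. If the errors of a Gaussian linear SEM may be correlated, then any change in an edge weight can be offset by a change in the error covariance matrix. Methods based on ancestral graphs [14] therefore leave many effects undetermined. A few pervasive confounders can be estimated and removed [1, 8], provided that the remaining errors are independent. One can also target the sparsest representations of the distribution [3]. Non-Gaussian errors identify the graph if no edge is confounded [24], and identify the effects up to finitely many possibilities under further assumptions [22]. A confounded edge in a Gaussian model, however, normally calls for a known instrument or for data from several environments [21].

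A large number of weak confounders is commonly regarded as a further obstacle. Robins and Wasserman [20] argued that they undermine causal discovery from conditional independence. Even under faithfulness, uniformly consistent estimators do not exist in general [19].

In this paper, we show that many weak confounders can be used to remove the bias caused by all other confounders. The idea is as follows. The total effects of one hidden variable on the observed variables solve the structural equations, with its loadings in the role of the errors. If these loadings are independent, each hidden variable therefore supplies one draw from an *unconfounded* version of the SEM. We cannot observe these draws, and there may be too many of them for factor analysis. But their covariance matrix can be recovered from the small entries of the covariance matrix of the data.

Section 3 gives an estimator of this matrix. Up to a logarithmic factor, its entrywise error is

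$$\rho=\frac{1+q/n}{\sqrt{\min(p,q)}}.\tag{1}$$

Ignoring logarithms, $\rho$ tends to zero when $p\to\infty$ and $1\ll q\ll\min(n^2,n\sqrt p)$. In particular, there may be more confounders than variables and observations together. What this implies for interventions depends on the variances of the loadings.

1. If the variances are equal across the observed variables, we recover the DAG and all joint effects under a lower bound on the edge weights (Section 4.1). The rate (1) cannot be improved (Section 5).
2. If the confounders are of different kinds, we can drop acyclicity and the lower bound on the edge weights. The kinds need not be known (Section 4.2).
3. For arbitrary variances, we recover the joint-IDA multiset of the unconfounded model. Without further assumptions, this multiset cannot be reduced (Section 4.3).

Only the third result uses faithfulness. All three allow Gaussian data, and none needs background knowledge of the graph.

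Several ingredients have precedents. Random loadings serve in [6] to justify the removal of dense confounding. Symmetry assumptions on random coefficients are used in [10] to measure confounding, and in [7] to correct it with given background variables. The idea that independent violations of an exclusion restriction average out comes from the literature on many invalid instruments [12]. It is related to the use of genetic covariances [4, 16], where the sources of variation are measured, and our sample splitting plays the same role as in [2]. Once the confounding has been removed, we adapt identification arguments from [9, 17] and [21]. To our knowledge, the recovery of an unconfounded model from unmeasured confounders is new, as is the rate (1).

All proofs can be found in the Appendix.

## 2. Preliminaries

### 2.1. Notation

We write $|a|$ for the Euclidean norm of a vector and $e_i$ for the $i$th unit vector. For a matrix $A$, we denote the spectral norm by $\|A\|$, the Frobenius norm by $\|A\|_F$ and the largest absolute entry by $\|A\|_{\max}$. The largest absolute column and row sums are $\|A\|_1$ and $\|A\|_\infty$. Throughout, $p\ge4$ and $\ell=\log p$.

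### 2.2. Linear SEMs with hidden confounders

Let $B$ be a $p\times p$ matrix with zero diagonal, where $B_{ij}$ is the weight of the edge $i\to j$. Directed cycles are allowed unless stated otherwise. The parents of $j$ are $\mathbf{PA}_j=\{i:B_{ij}\ne0\}$.

**Definition 2.1.** (Linear SEM with diffuse confounding) The observed vector $X\in\mathbb R^p$ is generated by

$$X\leftarrow B^TX+\eta+\Lambda H,\qquad \Lambda=\xi/\sqrt q.$$

The hidden vectors $\eta\in\mathbb R^p$ and $H\in\mathbb R^q$ are independent and centered, with $\mathrm{Cov}(\eta)=\Omega$ and $\mathrm{Cov}(H)=I$. The $p\times q$ matrix $\xi$ is drawn once. Independently of it, we draw $2n$ i.i.d. copies of $(\eta,H)$ and observe the resulting copies of $X$.

The matrices $B$ and $\Omega$ are fixed and unknown. Since $\Omega$ need not be diagonal, $\eta$ represents both noise and strong confounding. Probabilities refer to the loadings and the data jointly.

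Let $T=(I-B^T)^{-1}$. The covariance matrix of the data given the loadings, and its mean, are

$$\Sigma=T(\Omega+\Lambda\Lambda^T)T^T,\qquad M=\mathrm E\,\Sigma .$$

**Definition 2.2.** (Total joint effects) For $S\subseteq\{1,\dots,p\}$, let $B_S$ be obtained from $B$ by setting the columns in $S$ to zero, and let $T_S=(I-B_S^T)^{-1}$. The total joint effects of $X_S$ form the $p\times|S|$ matrix $\Theta^S$ that consists of the columns $S$ of $T_S$. Thus

$$\Theta^S_{ji}=\frac{\partial}{\partial x_i}\mathrm E[X_j\mid do(X_S=x_S)],\qquad i\in S.$$

### 2.3. Assumptions

We fix a constant $L\ge2$ and assume the following.

- **(A1)** (Bounded path sums) Let $|B|$ be the matrix of absolute values. The series $\sum_{m\ge0}|B|^m$ converges, and its row and column sums are at most $L$.
- **(A2)** (Independent loadings) The $\xi_{ih}$ are independent and centered, with variances $v_{ih}\ge1/L$ and $\|\xi_{ih}\|_{L^r}\le L\sqrt r$ for all $r\ge2$.
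- **(A3)** (Sub-Gaussian data) $\|a^T\eta+b^TH\|_{L^r}\le L\sqrt r\,(|a|^2+|b|^2)^{1/2}$ for all vectors $a,b$ and all $r\ge2$.
- **(A4)** (Sparsity condition) Either $n\le p$ and $\|\Omega\|_\infty\le L$, or every row of $M$ has at most $\sqrt p$ nonzero entries.

The independence in (A2) is the substantive assumption. Assumption (A4) allows the errors at the two ends of every edge to be strongly correlated.

The letters $c$ and $C$ denote small and large positive constants that may change from line to line. They depend only on $L$ and, where these appear, on the quantities $\gamma$, $d$ and $k$ introduced below. We write

$$\delta=\ell^4\rho .$$

## 3. Recovering an unconfounded covariance matrix

We start with the simplest model in which an effect is not identifiable by the usual arguments.

**Example 1.** Let $1\to2$ be the only edge, with weight $b$. Let $\Omega$ be diagonal except for an arbitrary entry $\Omega_{12}=\Omega_{21}$, and let all $v_{ih}=1$. The distribution of $(X_1,X_2)$ does not determine $b$. For $j\ge3$, however,

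$$\Sigma_{1j}=(\Lambda\Lambda^T)_{1j},\qquad \Sigma_{2j}=b\,\Sigma_{1j}+(\Lambda\Lambda^T)_{2j}.$$

No $X_j$ is a valid instrument, since the last term is of the same order as $\Sigma_{1j}$. But the two terms are nearly uncorrelated across $j$. Regressing $\Sigma_{2j}$ on $\Sigma_{1j}$ over $j\ge3$ therefore approximates $b$.

In general, we do not know which entries of $\Sigma$ are affected by $B$ and $\Omega$. We limit their influence by clipping all entries. We first define the resulting target. Let

$$\Gamma_h=T\,\mathrm{diag}(v_{1h},\dots,v_{ph})\,T^T,\qquad h=1,\dots,q.$$

**Definition 3.1.** (Unconfounded covariance matrices) For $w\in[0,1]^p$ and $W=\mathrm{diag}(w)$, let

$$\Gamma(w)=\frac1{\omega pq}\sum_{h=1}^q\mathrm{tr}(W\Gamma_h)\,\Gamma_h ,$$

where $\omega$ is chosen so that $\Gamma:=\Gamma(\mathbf 1)$ has trace $p$.

Thus

$$\Gamma(w)=T\,D(w)\,T^T\quad\text{for a diagonal matrix }D(w).\tag{2}$$

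This is the covariance matrix of a linear SEM with the true edge weights and uncorrelated errors. It does not involve $\Omega$. We write $D=D(\mathbf 1)$. By (A1) and (A2), the number $\omega$ and the eigenvalues of $\Gamma_h$, $\Gamma$ and $D$ lie in $[c,C]$.

**Algorithm 3.1.** (Clipped covariance product)

*Input:* $2n$ observations, a clipping level $t$ and weights $w$.

1. Split the observations into two halves. Let $\hat\Sigma_1$ and $\hat\Sigma_2$ be the averages of $XX^T$ over these halves.
2. Obtain $\tilde\Sigma_1$ and $\tilde\Sigma_2$ by clipping every entry to $[-t,t]$.
3. Set $Q(w)=(\tilde\Sigma_1W\tilde\Sigma_2+\tilde\Sigma_2W\tilde\Sigma_1)/2$.
4. Return $\hat\Gamma(w)=p\,Q(w)/\mathrm{tr}\,Q(\mathbf 1)$ and $\hat\Gamma=\hat\Gamma(\mathbf 1)$.

We take any $t\in[t_0,Lt_0]$, where $t_0=\ell^2(n^{-1/2}+q^{-1/2})$. This requires only the order of magnitude of $\min(n,q)$.

**Theorem 3.1.** (Removal of the confounding) *Assume (A1)–(A4) and $\delta\le c$. For every fixed $w\in[0,1]^p$, with probability at least $1-Cp^{-2}$,*

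$$\|\hat\Gamma(w)-\Gamma(w)\|_{\max}\le C\delta .$$

**Remark 3.1.** Without (A4), the proof gives the same statement with $\delta+qt/\sqrt p$ in place of $\delta$. The extra term tends to zero if $q\ell^4=o(\min(p,\sqrt{np}))$. In this range, $\Omega$ may be any covariance matrix of bounded spectral norm.

## 4. Estimation of total joint effects

### 4.1. Loadings with equal variances

Suppose that $v_{ih}$ does not depend on $i$, as is the case for i.i.d. loadings. Then $D$ is a multiple of the identity, whatever the error variances of the data may be. Acyclic models of this form are identifiable [17]. We remove sinks one at a time as in [9], using the linear programs of [5].

**Algorithm 4.1.**

*Input:* $\hat\Gamma$ and a tolerance $\tau$. Initialize $R=\{1,\dots,p\}$ and $\hat B=0$.

1. For each $i\in R$, let $u^{(i)}\in\mathbb R^R$ minimize $\|u\|_1$ subject to $\|\hat\Gamma_{RR}u-e_i\|_\infty\le\tau$.
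2. Choose $i\in R$ with the smallest value of $u^{(i)}_i$.
3. For $j\in R\setminus\{i\}$, set $\hat B_{ji}=-u^{(i)}_j/u^{(i)}_i$ if this exceeds $\sqrt\tau$ in absolute value.
4. Remove $i$ from $R$, and repeat from step 1 until $R$ is empty.
5. Return $\hat B$. For any $S$, compute $\hat\Theta^S$ from $\hat B$ as in Definition 2.2.

**Theorem 4.1.** (All joint effects) *Assume (A1)–(A4), that $B$ is acyclic, and that $v_{ih}$ does not depend on $i$. There are constants $C_1,C_2$ with the following property. Suppose that $C_1\delta\le\tau\le c$ and that every nonzero edge weight has absolute value at least $C_2\sqrt\tau$. Then, with probability at least $1-Cp^{-2}$, Algorithm 4.1 returns the true DAG and*

$$\max_{S\subseteq\{1,\dots,p\}}\|\hat\Theta^S-\Theta^S\|_{\max}\le C\tau .$$

For $\tau=C_1\delta$, the error is $C\ell^4\rho$, regardless of the number of simultaneous interventions. Paths may cancel exactly, and the Markov equivalence class may be large.

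**Remark 4.1.** The diffuse confounding can be arbitrarily weak. Let $B$ be as in Theorem 4.1, and consider Gaussian errors with a covariance matrix $\Omega_0$ whose eigenvalues lie in $[1/L,L]$. Suppose that $T\Omega_0T^T$ has at most $\sqrt p$ nonzero entries per row. Put $v_{ih}=1/L$ and $\Omega=\Omega_0-I/L$. As $q\to\infty$, the error covariance matrix $\Omega+\Lambda\Lambda^T$ converges to $\Omega_0$. Yet $\delta\le2\ell^4/\sqrt p$ whenever $n\ge q\ge p$. Hence, after an arbitrarily small random perturbation of $\Omega_0$, the observational distribution determines all joint effects to within $C\ell^4/\sqrt p$ with high probability.

### 4.2. Heterogeneous loadings and feedback

We now allow directed cycles and arbitrary variances $v_{ih}$. We use the following stability condition.

- **(A5)** $\|B\|_1\le\gamma$ for some $\gamma<1$.

By (2), different weights $w$ act like different environments for the same SEM. This suggests joint diagonalization, as in [21]. A second set of weights can be obtained from the data. Let

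$$w_j=\frac{\Gamma_{jj}}{\max_l\Gamma_{ll}},\qquad \hat w_j=\frac{\hat\Gamma_{jj}}{\max_l\hat\Gamma_{ll}},\qquad \lambda_i=\frac{D(w)_{ii}}{D_{ii}}\in[0,1].$$

Write $F_i=\mathbf{PA}_i\cup\{i\}$, and define the local gap

$$g_i=\min\{|\lambda_i-\lambda_j|:\ j\ne i,\ F_i\cap F_j\ne\emptyset\},$$

with $g_i=1$ if there is no such $j$. Finally, let $\delta'=\ell^4(1+q/n)\delta$.

**Algorithm 4.2.**

*Input:* $\hat\Gamma$, $\hat\Gamma(\hat w)$, intervention nodes $S$ and a tolerance $\tau$.

1. For each $i\in S$, minimize $\|b\|_1$ over $\lambda\in\{0,1/p,\dots,1\}$ and $b\in\mathbb R^p$ with $b_i=0$, subject to
$$\|(\hat\Gamma(\hat w)-\lambda\hat\Gamma)(e_i-b)\|_\infty\le\tau .$$
Denote a minimizing vector by $\hat b^{(i)}$.
2. Let $\hat J$ have columns $\hat\Gamma(e_i-\hat b^{(i)})$ for $i\in S$, and let $\hat J_S$ consist of its rows in $S$.
3. Return $\hat\Theta^S=\hat J\hat J_S^{-1}$.

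Step 1 consists of $p+1$ linear programs per intervention node. As with the methods of [15], only the equations of the intervention nodes have to be determined.

**Theorem 4.2.** (Joint effects with feedback) *Assume (A1)–(A5) and $C_1\delta'\le\tau\le c$, for a sufficiently large constant $C_1$. With probability at least $1-Cp^{-2}$, the following statements hold simultaneously.*

*(a) For every $i$, we have $\|\hat b^{(i)}-Be_i\|_1\le C\tau|F_i|/g_i$.*

*(b) Let $\varepsilon_S=\tau\max_{i\in S}|F_i|/g_i$. For every $S$ with $|S|\,\varepsilon_S\le c$, we have $\|\hat\Theta^S-\Theta^S\|_{\max}\le C\varepsilon_S$.*

The next result shows that two unknown kinds of confounders typically produce gaps of constant order.

**Corollary 4.1.** (Uniform consistency) *Let $q$ be even. Suppose that $v_{ih}=z_{i1}$ for $h\le q/2$ and $v_{ih}=z_{i2}$ otherwise, where $z_1,\dots,z_p$ are i.i.d. from a fixed bounded density on $[1/L,L]^2$. Assume that the mean of this density is not an eigenvector of its covariance matrix.*

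*Fix $d$ and $k$, and let $\tau=C_1\delta'\to0$. Take any sequence of models that satisfy (A1)–(A5) given the $z_i$ and whose graphs have maximum degree at most $d$, and any sequence of sets $S$ with $|S|\le k$. If $B$, $\Omega$ and $S$ do not depend on the $z_i$, then*

$$\|\hat\Theta^S-\Theta^S\|_{\max}=O_P(\delta').$$

Since the sequence is arbitrary, the convergence is uniform in $B$ and $\Omega$. This does not conflict with [19], because the loadings are random and the number of observed variables grows.

### 4.3. Arbitrary variances and joint-IDA

Some variance patterns are covered by neither result, for instance $v_{ih}=v_i$ with unknown unequal $v_i$. We can then apply joint-IDA to $\hat\Gamma$. We use its version based on recursive regressions (RRC) [15].

**Theorem 4.3.** (Consistency of joint-IDA under confounding) *Assume (A1)–(A4), $\delta\le c$, and that $B$ is a DAG of maximum degree at most $d$. Suppose that $N(0,\Gamma)$ is faithful to this DAG, and that its nonzero partial correlations of order at most $d$ have absolute value at least $c_*\ge C\delta$. Apply joint-IDA to $\hat\Gamma$, running the PC algorithm with threshold $c_*/2$ on the absolute partial correlations.*

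*With probability at least $1-Cp^{-2}$, the Markov equivalence class is recovered. Moreover, for every intervention on at most $k$ nodes, the estimated multiset agrees to within $C\delta$, element by element, with the multiset obtained from $\Gamma$. The latter contains the true joint effect.*

**Remark 4.2.** The remaining ambiguity is unavoidable. Let $\xi_{ih}\sim N(0,v_i)$ and $V=\mathrm{diag}(v_i)$. For every Markov equivalent DAG there are edge weights $B'$ and a positive diagonal matrix $V'$ such that $T'V'T'^T=TVT^T$, where $T'=(I-B'^T)^{-1}$. Put $\eta'=T'^{-1}T\eta$ and $\Lambda'=T'^{-1}T\Lambda$. Then $\Lambda'$ again has independent entries, and $X=T'(\eta'+\Lambda'H)$. Every element of the multiset is thus the true effect in a model that generates the same data, possibly with a different constant $L$.

## 5. Optimality of the rate

The rate (1) first decreases and then increases in $q$. More confounders supply more draws from the unconfounded model, but they also make the informative covariances smaller. Both features are intrinsic to the problem.

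**Theorem 5.1.** (Minimax lower bound) *There is an absolute constant $c_0>0$ with the following property. For all $n,q\ge1$ and $p\ge4$, there are two models satisfying (A1)–(A4), with Gaussian $\eta$ and $H$ and i.i.d. standard Gaussian $\xi_{ih}$, whose only edge is $1\to2$ and has weight in $[1/2,3/4]$. For every estimator $\hat\theta$ of the effect $\theta$ of $X_1$ on $X_2$, at least one of the two models satisfies*

$$\mathbb P\big(|\hat\theta-\theta|\ge c_0\min(1,\rho)\big)\ge1/4 .$$

Hence Theorem 4.1 is minimax optimal up to the factor $\ell^4$. Apart from this factor, estimating all joint effects in an unknown graph is no harder than estimating one edge weight in a known graph.

## 6. Discussion

We studied joint interventions in an unknown linear SEM whose edges may all be confounded. The small covariances created by many weak confounders determine the covariance matrix of an unconfounded model. This gives estimators that do not require causal sufficiency and, in Sections 4.1 and 4.2, do not require faithfulness.

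The conclusions rest on the independence of the loadings across observed variables. This fails if the weak confounders act through a hidden mediator with several observed children. The matrix $D$ then need not be diagonal, and such a mediator remains a confounder. Equal variances and (A5) also depend on the units of measurement.

Several questions remain open. We have not optimized the logarithmic factors, and the tuning parameters depend on unknown quantities. For $q\gg n$, the estimated weights in Section 4.2 cost an extra factor $q/n$, which may be avoidable. Finally, our results are theoretical, and their usefulness at realistic dimensions needs to be assessed against intervention experiments.

## Appendix: Proofs

### A.1. Auxiliary results

We use three published facts. In the last two, the entries are independent, centered and satisfy the moment bound in (A2).

- **(F1)** For martingale differences $d_h$ and $r\ge2$, we have $\|\sum_hd_h\|_{L^r}^2\le(r-1)\sum_h\|d_h\|_{L^r}^2$ [18].
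- **(F2)** A random vector $\zeta$ satisfies $\|a^T\zeta\|_{L^r}\le C\sqrt r\,|a|$ and $\|\zeta^TA\zeta-\mathrm E\zeta^TA\zeta\|_{L^r}\le Cr\|A\|_F$ [23, Proposition 2.6.1 and Theorem 6.2.1].
- **(F3)** A random $p\times q$ matrix has spectral norm at most $C(\sqrt p+\sqrt q)$ with probability at least $1-2e^{-p}$ [23, Theorem 4.4.5].

**Lemma A.1.** *Let $y_1,\dots,y_m\in\mathbb R^p$ be independent and centered. Let $\Psi$ be positive semidefinite with diagonal entries at most $C$, and suppose that $\|a^Ty_h\|_{L^r}\le C(r\,a^T\Psi a)^{1/2}$ for all $a$, $h$ and $r\ge2$. Put $Y_h=y_hy_h^T-\mathrm E\,y_hy_h^T$. Let $W$ be diagonal with entries in $[0,1]$, and let $\mathcal I$ be any set of pairs $(g,h)$ with $g\ne h$. Then*

$$\Big\|\sum_ha^TY_he_k\Big\|_{L^r}\le Cr^{3/2}(m\,a^T\Psi a)^{1/2},\tag{3}$$

$$\Big\|\sum_{(g,h)\in\mathcal I}(Y_gWY_h)_{ik}\Big\|_{L^r}\le Cr^3m\|\Psi\|_F.\tag{4}$$

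*Proof.* Hölder's inequality gives $\|a^TY_he_k\|_{L^r}\le Cr(a^T\Psi a)^{1/2}$, and (3) follows from (F1).

For $g\ne h$, condition on $y_h$. Then apply the triangle inequality in $L^{r/2}$ to the squared coordinates of $\Psi^{1/2}Wy_h$. This gives

$$\|y_g^TWy_h\|_{L^r}^2\le Cr\,\big\||\Psi^{1/2}Wy_h|^2\big\|_{L^{r/2}}\le Cr^2\,\mathrm{tr}(W\Psi W\Psi)\le Cr^2\|\Psi\|_F^2 .$$

The variable $f_{gh}=(Y_gWY_h)_{ik}$ is obtained from $y_{gi}(y_g^TWy_h)y_{hk}$ by centering in $y_g$ and in $y_h$. Hence $\|f_{gh}\|_{L^r}\le Cr^2\|\Psi\|_F$, and $f_{gh}$ has conditional mean zero given either argument.

Consider the pairs with $g<h$. The sums $\sum_gf_{gh}$ are martingale differences in $h$. For fixed $h$, the $f_{gh}$ are martingale differences for the filtration generated by $y_h,y_1,\dots,y_g$. Two applications of (F1) give (4) for these pairs. The pairs with $g>h$ are handled in the same way. ∎

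By Markov's inequality, a random variable exceeds $e$ times its $L^{4\ell}$ norm with probability at most $p^{-4}$. Entrywise moment bounds with $r=4\ell$ therefore give bounds on $\|\cdot\|_{\max}$ with probability at least $1-p^{-2}$. We use this repeatedly.

### A.2. Proof of Theorem 3.1

Write $Z=\Sigma-M$ and $\Xi_s=\hat\Sigma_s-\Sigma$ for $s=1,2$. All bounds below are applied both to $w$ and to $\mathbf 1$.

**Step 1: the loadings.** Let $y_h=T\xi e_h$. Since $\|T\|\le L$, fact (F2) shows that Lemma A.1 applies with $\Psi=I$. We have $\mathrm E\,y_hy_h^T=\Gamma_h$ and $Z=q^{-1}\sum_hY_h$, so that

$$\frac qpZWZ=\frac1{pq}\sum_hY_hWY_h+\frac1{pq}\sum_{g\ne h}Y_gWY_h .$$

By (4), each entry of the second term has $L^r$ norm at most $Cr^3/\sqrt p$. For the first term, expand

$$Y_hWY_h=(y_h^TWy_h)\,y_hy_h^T-y_hy_h^TW\Gamma_h-\Gamma_hWy_hy_h^T+\Gamma_hW\Gamma_h .$$

The entries of the last three matrices have $L^r$ norm at most $Cr$. By (F2),

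$$\|y_h^TWy_h-\mathrm{tr}(W\Gamma_h)\|_{L^r}\le Cr\sqrt p .$$

Up to an entrywise $L^r$ error of $Cr^2/\sqrt p$, the first term therefore equals

$$\frac1q\sum_h\frac{\mathrm{tr}(W\Gamma_h)}p\,y_hy_h^T .$$

This matrix has mean $\omega\Gamma(w)$. Its weights are bounded, so by (3) its centered entries have $L^r$ norm at most $Cr^{3/2}/\sqrt q$.

Using also (3) for $Z$ and (F3) for $\Lambda$, we find that with probability at least $1-Cp^{-2}$,

$$\Big\|\frac qpZWZ-\omega\Gamma(w)\Big\|_{\max}\le\frac{C\ell^3}{\sqrt{\min(p,q)}},\qquad \|Z\|_{\max}\le\frac{C\ell^{3/2}}{\sqrt q},\qquad \|\Lambda\|^2\le C\Big(1+\frac pq\Big).\tag{5}$$

Since $\delta\le c$, the first bound with $W=I$ implies $|Ze_i|^2\le Cp/q$ for all $i$.

**Step 2: the sampling error.** Condition on loadings that satisfy (5). By (A3), Lemma A.1 applies to the observations with

$$\Psi=T(I+\Lambda\Lambda^T)T^T=TT^T+\frac1q\sum_h\Gamma_h+Z .$$

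This matrix has bounded diagonal, $\|\Psi\|\le C(1+p/q)$ and $\|\Psi\|_F\le C(\sqrt p+p/\sqrt q)$.

Apply (3) with $a=e_i$ and with $a=WZe_i$. Apply (4) to the pairs that have one observation in each half of the sample. With conditional probability at least $1-Cp^{-2}$, we obtain $\|\Xi_s\|_{\max}\le C\ell^{3/2}/\sqrt n$ and

$$\frac qp\|ZW\Xi_s\|_{\max}\le C\ell^{3/2}\sqrt{\frac{1+q/p}{n}},\qquad \frac qp\|\Xi_1W\Xi_2\|_{\max}\le C\ell^3\,\frac qn\Big(\frac1{\sqrt p}+\frac1{\sqrt q}\Big).$$

Both bounds are at most $C\ell^3\rho$. For the first, use $1+q/p\le2q/\min(p,q)$ and $\sqrt{q/n}\le1+q/n$. With $N_s=Z+\Xi_s$, it follows that

$$\Big\|\frac qpN_1WN_2-\omega\Gamma(w)\Big\|_{\max}\le C\ell^3\rho .\tag{6}$$

Moreover, $\|N_s\|_{\max}\le C\ell^{-1/2}t_0\le t$, because $\delta\le c$ forces $p$ to be large.

**Step 3: the clipping.** We have $\hat\Sigma_s=M+N_s$. Clipping is 1-Lipschitz and leaves $N_s$ unchanged. Hence the symmetric matrix $E_s=\tilde\Sigma_s-N_s$ satisfies

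$$|(E_s)_{ij}|\le\min(|M_{ij}|,2t).$$

Let $\kappa=\max_i\sum_j\min(|M_{ij}|,t)$, so that $\|E_s\|_\infty\le2\kappa$. Expanding the product gives

$$\frac qp\|\tilde\Sigma_1W\tilde\Sigma_2-N_1WN_2\|_{\max}\le\frac{8qt\kappa}p .\tag{7}$$

In the first case of (A4), we have $\kappa\le\|M\|_\infty\le C$. Since $n\le p$, the bound (7) is at most

$$C\ell^2\Big(\frac q{p\sqrt n}+\frac{\sqrt q}p\Big)\le C\ell^2\Big(\frac q{n\sqrt p}+\frac{\sqrt q}n\Big)\le C\ell^2\rho .$$

In the second case, $\kappa\le t\sqrt p$, and (7) is at most $8qt^2/\sqrt p\le C\ell^4\rho$. Without (A4), we still have $\kappa\le\sqrt p\,\|M\|\le C\sqrt p$, which gives Remark 3.1.

Combining (6) and (7) yields $\|(q/p)Q(w)-\omega\Gamma(w)\|_{\max}\le C\delta$. In particular,

$$\big|q\,p^{-2}\,\mathrm{tr}\,Q(\mathbf 1)-\omega\big|\le C\delta .\tag{8}$$

Since $\omega\ge c$ and $\Gamma(w)$ has bounded entries, the theorem follows by division. ∎

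### A.3. Proof of Theorem 4.1

We work on the event $\|\hat\Gamma-\Gamma\|_{\max}\le C\delta$. Here $\Gamma=\sigma^2TT^T$ for some $\sigma^2\in[c,C]$.

Suppose that the current set $R$ contains the parents of all its elements, as it does initially. Then

$$K:=\Gamma_{RR}^{-1}=\sigma^{-2}(I-B_{RR})(I-B_{RR})^T,\qquad \|K\|_1=\|K\|_\infty\le C .$$

For large $C_1$, the vector $Ke_i$ is feasible in step 1. Thus $\|u^{(i)}\|_1\le C$, and

$$\|u^{(i)}-Ke_i\|_\infty\le\|K\|_\infty\|\Gamma_{RR}u^{(i)}-e_i\|_\infty\le C(\tau+C\delta)\le C\tau .$$

Now $K_{ii}=\sigma^{-2}(1+\sum_{j\in R}B_{ij}^2)$. This equals $\sigma^{-2}$ if $i$ has no child in $R$, and is at least $\sigma^{-2}(1+C_2^2\tau)$ otherwise. For large $C_2$, step 2 therefore selects a node without children in $R$. Removing it preserves the assumption on $R$.

For the selected node, $-K_{ji}/K_{ii}=B_{ji}$ for $j\in R\setminus\{i\}$. The ratios in step 3 thus have error at most $C\tau$. For small $\tau$, thresholding at $\sqrt\tau$ retains exactly the true edges. By induction, $\hat B$ has the correct support and $\|\hat B-B\|_{\max}\le C\tau$.

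Every row of $B$ has at most $L/(C_2\sqrt\tau)$ nonzero entries. Hence $\|(\hat B_S-B_S)^T\|_1\le C\sqrt\tau$ for every $S$. By (A1), $\|T_S\|_1$ and $\|T_S\|_\infty$ are at most $L$. A Neumann series then shows that $\hat T_S=(I-\hat B_S^T)^{-1}$ satisfies $\|\hat T_S\|_1\le2L$. Finally,

$$\|\hat T_S-T_S\|_{\max}=\|T_S(\hat B_S-B_S)^T\hat T_S\|_{\max}\le\|T_S\|_\infty\|\hat B-B\|_{\max}\|\hat T_S\|_1\le C\tau .\qquad∎$$

### A.4. Proof of Theorem 4.2

We work on the event of Theorem 3.1 for the deterministic weights $\mathbf 1$ and $w$. Then $\|\hat w-w\|_\infty\le C\delta$. The clipped matrices have entries at most $t$ in absolute value, so $\|Q(\hat w)-Q(w)\|_{\max}\le Cpt^2\delta$. By (8),

$$\|\hat\Gamma(\hat w)-\Gamma(w)\|_{\max}\le C(1+qt^2)\delta\le C\delta' .$$

**(a)** Let $u_i=e_i-Be_i$. Since $T^Tu_i=e_i$, equation (2) gives $(\Gamma(w)-\lambda_i\Gamma)u_i=0$. Thus $b=Be_i$ is feasible together with the grid point nearest to $\lambda_i$. A minimizer $(\lambda,\hat b)$ therefore satisfies

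$$\|\hat b\|_1\le\|Be_i\|_1\le\gamma .$$

Put $u=e_i-\hat b$ and $f=T^Tu$. Since $(D(w)-\lambda D)f=T^{-1}(\Gamma(w)-\lambda\Gamma)u$, feasibility implies

$$|\lambda_j-\lambda|\,|f_j|\le C\tau\quad\text{for all }j.\tag{9}$$

We next bound $|f_i|$ from below. The vector $x=Te_i$ solves $x=B^Tx+e_i$. By (A5), $|x_j|\le\gamma\|x\|_\infty$ for $j\ne i$, and so $\|x\|_\infty=|x_i|$. The $i$th equation then gives

$$|T_{ii}|=|x_i|\ge1/(1+\gamma).\tag{10}$$

It follows that $|f_i|=|x_i-x^T\hat b|\ge(1-\gamma^2)|x_i|\ge1-\gamma$. By (9), $|\lambda-\lambda_i|\le C_3\tau$ for some constant $C_3$.

If $g_i\le2C_3\tau$, claim (a) holds because $\|\hat b-Be_i\|_1\le2$. Otherwise, (9) gives $|f_j|\le C\tau/g_i$ for all $j\ne i$ with $F_j\cap F_i\ne\emptyset$. Since $u=(I-B)f$, every $l\in F_i$ satisfies

$$|u_l-f_i(u_i)_l|=\Big|\sum_{j\ne i:\ l\in F_j}(I-B)_{lj}f_j\Big|\le C\tau/g_i ,$$

where $u_l$ denotes the $l$th coordinate of $u$. Taking $l=i$ shows that $|1-f_i|\le C\tau/g_i$. Hence $|\hat b_l-B_{li}|\le C\tau/g_i$ for all $l\in\mathbf{PA}_i$. Finally, $\|\hat b\|_1\le\|Be_i\|_1$ implies

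$$\sum_{l\notin\mathbf{PA}_i}|\hat b_l|\le\sum_{l\in\mathbf{PA}_i}|\hat b_l-B_{li}| ,$$

which proves (a).

**(b)** Let $J$ have columns $\Gamma(e_i-Be_i)=D_{ii}Te_i$ for $i\in S$. Each column $x$ satisfies $((I-B^T)x)_j=0$ for $j\notin S$, and therefore $x=\Theta^Sx_S$. Thus $J=\Theta^SJ_S$.

The rows $S$ of $(I-B^T)J$ form the matrix $D_{SS}$. It follows that $J_S$ is invertible, and that $D_{SS}J_S^{-1}$ consists of the rows $S$ of $(I-B^T)\Theta^S$. In particular, $\|J_S^{-1}\|_1\le C$.

By (a), the matrix $\Delta=\hat J-J$ satisfies $\|\Delta\|_{\max}\le C\varepsilon_S$. If $|S|\varepsilon_S\le c$, a Neumann series gives $\|\hat J_S^{-1}\|_1\le C$. The claim now follows from $\|\Theta^S\|_\infty\le L$ and

$$\hat\Theta^S-\Theta^S=(\Delta-\Theta^S\Delta_S)\hat J_S^{-1}.\qquad∎$$

### A.5. Proof of Corollary 4.1

By Theorem 4.2, it suffices to show that $1/g_i=O_P(1)$ for $i\in S$. Define

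$$x_j=\sum_lT_{jl}^2z_l\in\mathbb R^2,\qquad \alpha=\frac1p\sum_jx_j,\qquad A=\frac1p\sum_jx_jx_j^T .$$

By (A1) and (10), the coordinates of $x_j$ lie in $[c,C]$. Definition 3.1 shows that $\Gamma_{jj}$ is proportional to $\alpha^Tx_j$, and that

$$\lambda_i=\frac{(A\alpha)^Tz_i}{(\alpha^Tz_i)\,\max_l\alpha^Tx_l}.$$

The Binet–Cauchy identity then gives

$$|\lambda_i-\lambda_j|\ge c\,|\det(\alpha,A\alpha)|\,|\det(z_i,z_j)| .\tag{11}$$

Let $\mu$ and $\Phi$ be the mean and covariance matrix of $z_1$. Then $\mathrm E\alpha=m_1\mu$ and $\mathrm EA=m_2\mu\mu^T+m_3\Phi$, where

$$m_1=\frac1p\sum_{j,l}T_{jl}^2,\qquad m_2=\frac1p\sum_j\Big(\sum_lT_{jl}^2\Big)^2,\qquad m_3=\frac1p\sum_{j,l}T_{jl}^4$$

all lie in $[c,C]$. By (A1), changing one $z_l$ changes $\alpha$ and $A$ by at most $C/p$. The Efron–Stein inequality shows that their entries have variance $O(1/p)$. Hence

$$\det(\alpha,A\alpha)=m_1^2m_3\det(\mu,\Phi\mu)+O_P(p^{-1/2}),$$

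and $\det(\mu,\Phi\mu)\ne0$ by assumption.

Since the density is bounded, $\mathbb P(|\det(z_i,z_j)|\le x)=O(x)$ for $i\ne j$. At most $(d+1)^2$ indices $j$ enter the definition of $g_i$. The result follows from (11). ∎

### A.6. Proof of Theorem 4.3

By (2), $\Gamma$ is the covariance matrix of a Gaussian linear SEM with edge weights $B$ and independent errors. Its joint-IDA multiset therefore contains the true effect [15].

On the event of Theorem 3.1, all principal submatrices of $\Gamma$ and $\hat\Gamma$ of size at most $d+2$ have eigenvalues in $[c,C]$. Partial correlations and regression coefficients are bounded Lipschitz functions on this set of matrices. All such quantities involving at most $d+2$ variables are thus estimated to within $C\delta$.

In particular, all tests of order at most $d$ are correct. The oracle PC algorithm performs only such tests and returns the true equivalence class [11], so the sample version does the same. The two multisets are then indexed by the same parent sets. RRC expresses a joint effect of at most $k$ nodes as a fixed polynomial in single intervention effects [15, Theorem 3.2]. Each of the latter is zero or a coefficient in a regression on at most $d+1$ variables. This gives the error bound. ∎

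### A.7. Proof of Theorem 5.1

Let $\varepsilon=2c_0\min(1,\rho)$, and give the edge weight $1/2$ in model 0 and $1/2+\varepsilon$ in model 1. It suffices to show that the two laws of the data have total variation distance at most $1/2$.

Subtracting $X_1/2$ from $X_2$ is an invertible transformation of the data. Afterwards, the first two coordinates have the form

$$\tilde\eta+U\Lambda_{\{1,2\},\cdot}H,\qquad U=I_2\ \text{ in model 0},\qquad U=\begin{pmatrix}1&0\\ \varepsilon&1\end{pmatrix}\ \text{ in model 1}.$$

Write $UU^T=I_2+\Delta$, so that $\|\Delta\|_F\le2\varepsilon$. We choose $\mathrm{Cov}(\tilde\eta)=I_2-a\Delta$, with $a\in[0,1]$ specified below. The other coordinates of $\eta$ are independent standard Gaussian variables. For small $c_0$, both models satisfy (A1)–(A4) with $L=2$. The Kullback–Leibler divergence of $N(0,UU^T)$ from $N(0,I_2)$ is $\varepsilon^2/2$ in model 1.

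**Case 1: $q\le\min(n,p)$.** Take $a=0$. The two models differ only in the law of the transformed loadings. Since $\rho\le2/\sqrt q$, the divergence between the laws of the data is at most $q\varepsilon^2/2\le8c_0^2$. Pinsker's inequality completes this case.

For the other cases, let $m=\min(p-2,q)$. Condition on rows $3,\dots,p$ of $\xi$, and rotate $\mathbb R^q$ so that these rows vanish outside the first $m$ coordinates. By rotation invariance, the first two rows and the vectors $H$ remain independent and standard Gaussian. Split the first two rows into blocks $\xi'$ and $\xi''$, with $m$ and $q-m$ columns, and put

$$E=\frac{\xi''\xi''^T-(q-m)I_2}{q}.$$

**Case 2: $q>n$.** Take $a=1$. Let $H'$ be the $2n\times m$ matrix of the first $m$ coordinates of the hidden vectors. Reveal $H'$, $\xi''$ and coordinates $3,\dots,p$ of the data. These have the same joint law in both models. Given them, the remaining $4n$ data entries are centered Gaussian with covariance matrix

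$$UU^T\otimes\frac{H'H'^T}q+\Big(\frac{U\xi''\xi''^TU^T}q+I_2-\Delta\Big)\otimes I_{2n}.$$

Denote this matrix by $K_0$ in model 0 and by $K_1$ in model 1. Both have eigenvalues at least $1/2$, and

$$K_1-K_0=\Delta\otimes\frac{H'H'^T-mI_{2n}}q+(UEU^T-E)\otimes I_{2n}.$$

The sum of the two directed divergences between these Gaussian laws is

$$\tfrac12\,\mathrm{tr}\big[(K_1-K_0)K_0^{-1}(K_1-K_0)K_1^{-1}\big]\le2\|K_1-K_0\|_F^2 .$$

We have $\mathrm E\|H'H'^T-mI_{2n}\|_F^2=2n(2n+1)m$, $\mathrm E\|E\|_F^2\le6/q$ and $\|UEU^T-E\|_F\le3\varepsilon\|E\|_F$. By the chain rule and the data processing inequality, the divergence between the laws of the data is at most

$$C\varepsilon^2\Big(\frac{n^2m}{q^2}+\frac nq\Big)\le Cc_0^2 .$$

Here we used $\rho\le2q/(n\sqrt m)$. Pinsker's inequality again applies.

**Case 3: $p<q\le n$.** Take $a=(q-m)/q$. Given the loadings, the observations are i.i.d. Gaussian. Their covariance matrix is the same function in both models of the conditioned rows, of $U\xi'$, and of

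$$\frac{U\xi''\xi''^TU^T}q+I_2-a\Delta=UEU^T+(1+a)I_2 .$$

The matrices $U\xi'$ and $UEU^T$ are independent, so we can compare their laws separately. For $U\xi'$, the divergence is $m\varepsilon^2/2\le8c_0^2$, since $\rho\le2/\sqrt p$.

For $UEU^T$, let $\nu=q-m\ge3$. The matrix $qE/\sqrt\nu$ is a centered and rescaled $2\times2$ Wishart matrix with $\nu$ degrees of freedom, and it has a density on $\mathbb R^3$. By Stirling's formula and Scheffé's lemma, this density converges in $L^1$ to a nondegenerate Gaussian density as $\nu\to\infty$. The densities for $\nu\ge3$ therefore form a relatively compact subset of $L^1$. On such a set, the action of linear changes of variables is continuous at the identity, uniformly over the set. Hence the total variation distance between $UEU^T$ and $E$ tends to zero as $\varepsilon\to0$, uniformly in $\nu$.

In all three cases, the total variation distance is at most $1/2$ when $c_0$ is sufficiently small. ∎
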